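\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\U{\mathbb U}
\newcommand\E{\mathbb E}
\renewcommand\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title[Mean values without a prescribed prime average]{Mean values of multiplicative functions without a prescribed average on the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Singha Roy bounded the partial sums of a $1$-bounded multiplicative function whose values at large primes have a constant average $\varrho$. The leading term of their bound is proportional to $|\varrho|$. We remove the hypothesis of a constant average, keep this factor, and combine it with a saving of Hal\'asz type. The resulting inequality contains both their theorem and Hal\'asz's. It also replaces the factor $1+M$ in Hal\'asz's theorem by $\sqrt{(1+D)(1+M)}$, where $D\le M$ measures the distance from $f(n)$ to the functions $|f(n)|n^{it}$. We show that this factor is best possible once $D$ exceeds a constant multiple of $\log(2+M)$. As an application, we bound the Weyl sums of the Alladi--Erd\H{o}s function at all real frequencies.
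\end{abstract}
\maketitle

\section{Introduction}
There are two standard ways of bounding the partial sums of a multiplicative function $f$ of modulus at most $1$. Hal\'asz's theorem \cite{Hal}, in the quantitative forms of \cite{Mon,Ten,GS,GHS}, applies to every such $f$ but never saves more than a factor $\log x$. The Landau--Selberg--Delange method and its descendants \cite{GK,BT21,SR23,SR25} can save much more, but they require $f(p)$ to have a prescribed average.

Pollack and Singha Roy \cite[Theorem 1.1]{PSR} proved a very uniform estimate of the second kind. Let $\U$ be the closed unit disk, and let $\Psi(x,y)$ count the $y$-smooth integers up to $x$. Suppose that $f\colon\N\to\U$ is multiplicative, that $4<y\le z^{1/2}$ and $z<x$, and that for some constants $\varrho\in\U$ and $\mathcal E>0$,
\begin{equation}\label{eq:PSRhyp}
\sum_{y<p\le Y}f(p)=\varrho(\pi(Y)-\pi(y))+O(\mathcal EY)\qquad(Y\ge y).
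\end{equation}
With $u\coloneqq\log x/\log y$, their conclusion is
\begin{equation}\label{eq:PSR}
\sum_{n\le x}f(n)\ll\frac{|\varrho|x}{\log z}\,u^{|\varrho|}\exp\Bigg(\sum_{p\le y}\frac{|f(p)|}p\Bigg)+\Psi(x,z)+x(\log x)^2\left(\mathcal E+\frac1y\right).
\end{equation}
The factor $|\varrho|$ is what allows \eqref{eq:PSR} to be summed over large families of functions. We show that it is available when $\varrho$ depends on $p$ in an arbitrary way, and that it can be had together with Hal\'asz's saving.

By a \textsf{weight} we mean a nonincreasing function $g$ from the primes to $[0,1]$, extended to $\N$ by complete multiplicativity. Given $x$ and complex numbers $\varrho(p)$ with $|\varrho(p)|\le g(p)$, put
\[
L\coloneqq\sup_{t\in\R}\frac1{|1+it|}\exp\Bigg(\Re\sum_{p\le x}\frac{\varrho(p)}{p^{1+it}}\Bigg),
\]
and define $D$, $M$ and $\eta$ by
\begin{equation}\label{eq:defs}
\begin{gathered}
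D\coloneqq\sum_{p\le x}\frac{|\varrho(p)|}p-\log L,\qquad M\coloneqq\sum_{p\le x}\frac{g(p)}p-\log L,\\
\eta\coloneqq e^{-M}\min\left\{e^D,\sqrt{(1+D)(1+M)}\right\}.
\end{gathered}
\end{equation}
Thus $0\le D\le M$ and $\eta\le1$.

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,1)$. Let $f\colon\N\to\U$ be multiplicative, and let $2\le y\le x$, $0\le r\le1$ and $\delta\ge0$. For $y<p\le x$, let $\varrho(p)$ be any complex numbers with $|\varrho(p)|\le r$ and
\begin{equation}\label{eq:hyp}
\Bigg|\sum_{y<p\le Y}(f(p)-\varrho(p))\Bigg|\le\delta\,\pi(Y)\qquad(y\le Y\le x).
\end{equation}
Put $\varrho(p)\coloneqq f(p)$ for $p\le y$, and let $g$ be the weight equal to $1$ for $p\le y$ and to $r$ for $p>y$. Then, with $u=\log x/\log y$,
\begin{multline}\label{eq:main}
\sum_{n\le x}f(n)\ll\frac{rxL}{\log x}\min\left\{e^D,\sqrt{(1+D)(1+M)}\right\}\\
+\eta\,\Psi(x,y)+x^{1/2+\epsilon}+\delta x\min\left\{\log 2u,\frac1{1-r}\right\}.
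\end{multline}
The implied constant depends only on $\epsilon$.
\end{thm}

Condition \eqref{eq:hyp} does not restrict $f$, since $\varrho=f$, $r=1$, $\delta=0$ is always admissible. More usefully, for $1\le T\le y^{1/2}$ we may take $\varrho(p)$ to be the mean of $f$ over the primes in the interval $(y(1+1/T)^j,y(1+1/T)^{j+1}]$ containing $p$. The Brun--Titchmarsh inequality then gives \eqref{eq:hyp} with $\delta\ll1/T$. So $r$ need only bound the local averages of $f(p)$.

Under \eqref{eq:PSRhyp} we may take $\varrho(p)=\varrho$, $r=|\varrho|$ and $\delta\ll\mathcal E\log x$. Selecting $e^D$ in the minimum, and noting that $x^{3/4}\ll\Psi(x,y)+x/y$, we recover \eqref{eq:PSR} in a stronger form: $\log z$ becomes $\log x$, and $\Psi(x,z)$ becomes $\Psi(x,y)$.

At the other extreme, take $\varrho=f$, $y=2$ and $r=1$. Since $L\gg1$ (see \eqref{eq:maxpr}), we find that every multiplicative $f\colon\N\to\U$ satisfies
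\begin{equation}\label{eq:halasz}
\sum_{n\le x}f(n)\ll xe^{-M}\min\left\{e^D,\sqrt{(1+D)(1+M)}\right\}.
\end{equation}
Here $M$ is the minimum over $t$ of $\log|1+it|+\sum_{p\le x}(1-\Re f(p)p^{-it})/p$, and $D$ is the corresponding minimum with $|f(p)|-\Re f(p)p^{-it}$ in the numerator. As $D\le M$, this refines the bound $x(1+M)e^{-M}$ of Hal\'asz's theorem; compare \cite[Corollary 1.2]{GHS}.

The same proof compares $f$ with any weight.

\begin{thm}\label{thm:weights}
Fix $\theta>1/2$. Let $g$ be a weight and $f\colon\N\to\U$ a multiplicative function with $|f(p)|\le g(p)$ for all $p$. Define $\eta$ by \eqref{eq:defs} with $\varrho=f$. Then for $x\ge1$,
\[
\sum_{n\le x}f(n)\ll\eta\sum_{n\le x}g(n)\left(\frac xn\right)^\theta,
\]
where the implied constant depends only on $\theta$.
\end{thm}

The factor $(x/n)^\theta$ serves only to accommodate arbitrary values $f(p^k)\in\U$ for $k\ge2$. Comparison theorems go back to Wirsing \cite{Wir}, and effective versions were given by Elliott and Kish \cite{EK}, Mangerel \cite{Man}, Tenenbaum \cite{Ten17}, and Matom\"aki and Radziwi{\l}{\l} \cite{MR}. Those results rely on a lower bound for the majorant at the primes, either pointwise or on average. In Theorem \ref{thm:weights} the weight may decay at any rate, and $|f(p)|$ may be as irregular as one likes beneath it.

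Under such lower bounds one can save a factor of the shape $(1+D)e^{-D}$ over the classical estimate $\frac x{\log x}\exp(\sum_{p\le x}|f(p)|/p)$. One might therefore hope that the minimum in \eqref{eq:main} and \eqref{eq:halasz} could always be replaced by $1+D$. This is false, and the geometric mean is the true order.

\begin{thm}\label{thm:sharp}
There is an absolute constant $c\in(0,1]$ with the following property. Let $x$ be sufficiently large, let $y$, $r$, $g$ be as in Theorem \ref{thm:main}, and let $0\le D_0\le M_0\le\sum_{p\le x}g(p)/p$. Then there is a multiplicative $f\colon\N\to\U$ with $|f(p)|\le g(p)$ such that, for $\varrho=f$, we have $M=M_0+O(1)$, $D\le D_0+O(1)$ and
\begin{equation}\label{eq:sharp}
\Bigg|\sum_{n\le x}f(n)\Bigg|\gg\frac{rxL}{\log x}\min\left\{e^{cD_0},\sqrt{(1+D_0)(1+M_0)}\right\}.
\end{equation}
If $M_0$ is sufficiently large in terms of $D_0$, then $c$ may be replaced by $1$. All implied constants are absolute.
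\end{thm}

Thus the first term of \eqref{eq:main} is optimal, for all $y$ and $r$, whenever $D\ge c^{-1}\log(2+M)$. It is also optimal whenever $M$ is large in terms of $D$. In particular, no function of $D$ tending to zero can be inserted into the classical estimate. In the remaining range our results leave a gap: they only place the correct factor between $\min\{e^{cD},\sqrt{(1+D)(1+M)}\}$ and the same expression with $c=1$.

The other terms of \eqref{eq:main} are needed as well. With $r=\delta=0$, the indicator of the $y$-smooth numbers accounts for $\eta\Psi(x,y)$, and the indicator of the squarefull numbers shows that the exponent $1/2$ cannot be lowered. For the last term, fix $r<1$, $t\ge1$ and a large $y$, and take $f(n)=n^{it}$ and $\varrho(p)=rp^{it}$. Then \eqref{eq:hyp} holds with $\delta=2(1-r)/t$, and the sum has order $\delta x/(1-r)$, while the other terms are $o(x)$.

Our application concerns the \textsf{Alladi--Erd\H{o}s function} $A(n)\coloneqq\sum_{p^k\parallel n}kp$. The sums $\sum_{n\le x}e(\alpha A(n))$ were estimated by Goldfeld \cite{Gol} for fixed rational $\alpha$, and in \cite{PSR} for denominators up to a power of $\log x$. At $\alpha=b/q+\beta$ with $\beta$ small, the values at primes behave like $e(\beta p)\mu(q)/\varphi(q)$, which is not constant.

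\begin{thm}\label{thm:weyl}
Fix $K\ge1$ and $\epsilon\in(0,1)$, let $x\ge3$, and put $Q\coloneqq(\log x)^{2K+20}$. Given any real $\alpha$, choose coprime integers $b,q$ with $1\le q\le Q$ and $|\alpha-b/q|\le1/(qQ)$. Then
\[
\sum_{n\le x}e(\alpha A(n))\ll\frac{\mu(q)^2}{\varphi(q)}\cdot\frac x{(\log x)^{1-\max\{\mu(q),0\}/\varphi(q)-\epsilon}}+\frac x{(\log x)^K}.
\]
\end{thm}

For $q\ge2$ the exponent in the first term is at least $1/2-\epsilon$, with equality only for $q=6$. Rational $\alpha$ give back \cite[Theorem 1.2]{PSR} by orthogonality.

\subsection*{Notation and conventions:} The letter $p$ denotes a prime, $P^+(n)$ is the largest prime factor of $n$, and $e(\xi)\coloneqq e^{2\pi i\xi}$. Implied constants are absolute, apart from dependence on parameters declared fixed. If $g$ is a weight and $v\ge0$, then $g_*(v)$ denotes the value of $g$ at the least prime $p\ge e^v$. For a function $a$ from the primes to $\U$, we write
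\[
a^\flat(n)\coloneqq\prod_{p^k\parallel n}\frac{a(p)^k}{k!},\qquad S_a(X)\coloneqq\sum_{n\le X}a^\flat(n),\qquad\sigma_a(v)\coloneqq e^{-v}S_a(e^v).
\]
Thus $a^\flat$ is exponentially multiplicative in the sense of Wirsing. Note that $|\sigma_a|\le1$, and that $\sigma_a$ has total variation $O(V)$ on $[0,V]$ for $V\ge1$.

We use the prime number theorem in the following form. If $v_0\ge1$ and $w$ has bounded variation on a bounded interval $I\subset[v_0,\infty)$, then for an absolute constant $c_0>0$,
\begin{equation}\label{eq:pnt}
\sum_{\log p\in I}\frac{\log p}p\,w(\log p)=\int_Iw(v)\,dv+O\left(e^{-c_0\sqrt{v_0}}\Big(\sup_I|w|+\operatorname{Var}_Iw\Big)\right).
\end{equation}

\section{Comparison with a nonincreasing weight:\\ Proof of Theorems \ref{thm:main} and \ref{thm:weights}}
Both theorems rest on the following inequality, which has no error term.

\begin{prop}\label{prop:core}
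Let $x\ge1$, let $g$ be a weight, and suppose that $|a(p)|\le g(p)$ for all $p\le x$. Define $\eta$ with $\varrho=a$. Then $S_a(x)\ll\eta S_g(x)$.
\end{prop}

We shall prove this by harmonic analysis at one carefully chosen scale. We then carry it to all larger scales by an induction in the spirit of Hildebrand's treatment of smooth numbers \cite{Hil}.

We may redefine $a(p)=g(p)=0$ for $p>x$. Since $a^\flat(n)\log n=\sum_{p\mid n}a(p)a^\flat(n/p)\log p$, we have
\begin{equation}\label{eq:identity}
v\sigma_a(v)=\int_0^v\sigma_a(v')e^{v'-v}\,dv'+\sum_{\log p\le v}a(p)\frac{\log p}p\,\sigma_a(v-\log p),
\end{equation}
and likewise for $g$. With $F(s)\coloneqq\exp(\sum_pa(p)p^{-s})$, we also have
\begin{equation}\label{eq:laplace}
\int_0^\infty\sigma_a(v)e^{-(s-1)v}\,dv=\frac{F(s)}s\qquad(\Re s\ge1).
\end{equation}
By the maximum principle,
\begin{equation}\label{eq:maxpr}
|F(s)/s|\le L\quad(\Re s\ge1),\qquad\text{and so}\qquad L\ge|F(2)|/2\gg1.
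\end{equation}

Put $a_0=g_0\coloneqq1$, and for $j\ge1$ put
\[
a_j\coloneqq\sum_{2^{j-1}<\log p\le2^j}\frac{|a(p)|}p,\qquad g_j\coloneqq g_*(2^j).
\]
For $j\ge0$ define
\begin{gather*}
B_j\coloneqq\exp\Bigg(\sum_{\log p\le2^j}\frac{|a(p)|}p\Bigg),\qquad G_j\coloneqq\exp\Bigg(\sum_{\log p\le2^j}\frac{g(p)}p\Bigg),\\
\tilde a_j\coloneqq\sum_{i\ge0}2^{-|i-j|/4}a_i,\qquad\tilde g_j\coloneqq\sum_{i\ge0}2^{-|i-j|/4}g_i,\qquad R_j\coloneqq\sum_{0\le i\le j}2^{-(j-i)/4}g_i.
\end{gather*}
The eventual values of $B_j$ and $G_j$ are $B\coloneqq Le^D$ and $G\coloneqq Le^M$. Note that $\eta G\ge L\gg1$. Since $g$ is nonincreasing,
\begin{equation}\label{eq:blocks}
g_j\ll\log(G_j/G_{j-1})\ll g_{j-1}\quad(j\ge1),\qquad\tilde a_j\ll\tilde g_j\ll R_j\ll1\quad(j\ge0).
\end{equation}
Finally, let $N_0\coloneqq\int_0^1|\sigma_a|$, and let $N_j\coloneqq\int_{2^{j-1}}^{2^j}|\sigma_a|$ for $j\ge1$.

\begin{lem}\label{lem:scales}
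For $j\ge0$ and $V\coloneqq2^j$, we have
\begin{equation}\label{eq:L2}
N_j^2+V\int_{V/8}^{2V}|\sigma_a(v)|^2\,dv\ll\tilde a_j\tilde g_j\min\{L,B_j\}^2\ll(R_jL)^2.
\end{equation}
Moreover,
\begin{gather}
\int_0^\infty|\sigma_a(v)|\,dv\ll\eta G,\label{eq:L1}\\
\sigma_g(v)\gg2^{-j}g_jG_j\qquad(j\ge1,\ 2^{j-1}\le v\le2^j).\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{eq:L2} we follow Hal\'asz and Montgomery in using Plancherel's theorem. Let $I_k\coloneqq\int_0^\infty v^k|\sigma_a(v)|^2e^{-2v/V}dv$ and $s=1+1/V+it$. By \eqref{eq:laplace},
\[
2\pi I_0=\int_\R\left|\frac{F(s)}s\right|^2dt,\qquad2\pi I_2=\int_\R\left|\frac{F(s)}s\right|^2\Bigg|\frac1s+\sum_p\frac{a(p)\log p}{p^s}\Bigg|^2dt.
\]
Put $H\coloneqq\min\{L,B_j\}$, so that $H\gg1$. Since $F(s)\ll B_j\ll V$, \eqref{eq:maxpr} gives $F(s)/s\ll H$. The sum over $p$ is $O(V)$, so the range $|t|>T\coloneqq(2V)^4$ contributes $O(1)$ to $I_2$.

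In the range $|t|\le T$, the term $1/s$ and the primes $p<T^2$ contribute $O((\log2V)^2I_0)$. For the other primes we use \cite[Lemma 2.6]{GHS}, according to which
\[
\int_{-T}^T\Bigg|\sum_{p\ge T^2}\frac{b(p)\log p}{p^{1+it}}\Bigg|^2dt\ll\sum_{p\ge T^2}\frac{|b(p)|^2\log p}p
\]
for any $T\ge1$ and any finitely supported $b$. Their contribution is therefore
\[
\ll H^2\sum_{p\ge T^2}\frac{|a(p)|^2\log p}{p^{1+2/V}}\ll H^2V\sum_{i\ge1}2^{-|i-j|}a_ig_{i-1}\ll H^2V\tilde a_j\tilde g_j.
\]
Now $I_0\le U+I_2/U^2$ for every $U>0$. Taking $U$ to be a large constant multiple of $\log2V$, we obtain
\[
I_2\ll H^2V\tilde a_j\tilde g_j+(\log2V)^3\ll H^2V\tilde a_j\tilde g_j,
\]
because $\tilde a_j\tilde g_j\ge V^{-1/2}$. This bounds the integral in \eqref{eq:L2}. The bound for $N_j$ follows by Cauchy--Schwarz when $j\ge1$, and is trivial when $j=0$.

Summing over $j$, and using Cauchy--Schwarz and $B_j\le G_j$, we find that
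\[
\int_0^\infty|\sigma_a|\ll\Bigg(\sum_j\tilde a_j\min\{L,B_j\}\Bigg)^{1/2}\Bigg(\sum_j\tilde g_j\min\{L,G_j\}\Bigg)^{1/2}.
\]
For each integer $m\ge0$, the $j$ with $Be^{-m-1}<B_j\le Be^{-m}$ form an interval $\mathcal I$, and $\sum_{i\in\mathcal I}a_i\ll1$. The indices $i\notin\mathcal I$ contribute $O(1)$ to $\sum_{j\in\mathcal I}\tilde a_j$, so this sum is also $O(1)$. Hence
\[
\sum_j\tilde a_j\min\{L,B_j\}\ll\sum_{m\ge0}\min\{L,Be^{-m}\}\ll(1+D)L.
\]
By \eqref{eq:blocks}, the same argument bounds the second sum by $O((1+M)L)$. We also have $\int_0^\infty|\sigma_a|\le\sum_n|a^\flat(n)|/n=Le^D$. This proves \eqref{eq:L1}.

For \eqref{eq:lower}, put $X\coloneqq e^v\ge e$. By \eqref{eq:identity} and Chebyshev's estimate,
\[
S_g(X)\log X\ge\sum_{m\le X/2}g^\flat(m)\sum_{p\le X/m}g(p)\log p\gg g_jX\sum_{m\le X/2}\frac{g^\flat(m)}m.
\]
Give each $X^{c'}$-smooth integer $m$ the mass $g^\flat(m)/m$, where $c'>0$ is a small constant. The total mass is $\asymp G_j$, and the mean of $\log m$ is $\sum_{p\le X^{c'}}g(p)(\log p)/p\ll c'\log X$. By Markov's inequality, at least half of the mass lies on $m\le X/2$.
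\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
\emph{Choice of scale.} The quantity $\sum_{j>k}g_j-R_k$ is negative for large $k$ and tends to $0$. It therefore attains its minimum over $k\ge0$, say at $k=J$, and $\sum_{j>J}g_j<R_J\ll1$. By \eqref{eq:blocks}, $G\asymp G_J$. If $J<3$, then $G\ll1$ and $\eta\gg1$, and there is nothing to prove. Assume that $J\ge3$, and put
\[
W\coloneqq2^J,\qquad Z\coloneqq g_J\eta G,\qquad\gamma_k\coloneqq\sum_{k<j\le J}g_j.
\]
Minimality gives $R_k\le R_J+\gamma_k$ for $0\le k<J$. We also have $R_j=g_j+2^{-1/4}R_{j-1}$. The case $k=J-1$ thus yields $R_{J-1}\le2g_J+2^{-1/4}R_{J-1}$, whence $R_J\ll g_J$. It follows that $R_k\ll\gamma_k$, and then, summing the recurrence, that
\begin{equation}\label{eq:choice}
\sum_{j=k}^JR_j\ll\gamma_k\qquad(0\le k<J).
\end{equation}
From $R_J\ll g_J$ we also get $g_{J-2}\ll g_J$ and $Z\gg g_J\gg W^{-1/4}$.

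\emph{Comparison on average.} We claim that
\begin{equation}\label{eq:average}
\int_b^W|\sigma_a|\ll\eta\int_b^{3W/4}\sigma_g\qquad(0\le b\le W/2).
\end{equation}
Let $k\ge0$ be least with $2^k\ge b$, so that $k<J$. By \eqref{eq:L2}, \eqref{eq:choice} and \eqref{eq:L1}, the left side is
\[
\ll\min\{\gamma_kL,\eta G\}\le\eta G\min\{\gamma_k,1\}.
\]
Let $k'\in[k,J)$ be largest with $\gamma_{k'}\ge\min\{\gamma_k,1\}$. Then $\gamma_{k'}\le2$, so $G_j\asymp G$ for $j>k'$. By \eqref{eq:lower}, $\int_b^{3W/4}\sigma_g\gg\sum_{k'<j\le J}g_jG_j\gg G\min\{\gamma_k,1\}$. This proves the claim.

\emph{Pointwise comparison at scale $W$.} By \eqref{eq:L2},
\begin{equation}\label{eq:top}
\int_{W/8}^{2W}|\sigma_a|^2\ll\frac{Z^2}W\ll Z^3W^{-3/4},\qquad\int_{W/4}^W|\sigma_a|\ll Z.
\end{equation}
For $0\le v'-v\le1$ we have $\sigma_a(v')-\sigma_a(v)\ll v'-v+e^{-v}$. So for $v\in[W/4,W]$, either $\sigma_a(v)\ll e^{-W/4}$, or the first integral in \eqref{eq:top} is $\gg|\sigma_a(v)|^3$. In both cases $\sigma_a(v)\ll ZW^{-1/4}$.

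Now take $v\in[W/2,W]$ in \eqref{eq:identity}. By what we have just shown, the integral and the primes with $\log p\le W^{1/4}$ contribute $O(Z)$. By \eqref{eq:pnt}, \eqref{eq:top} and \eqref{eq:L1}, the other primes contribute at most
\[
\int_0^vg_*(\ell)|\sigma_a(v-\ell)|\,d\ell+O(1/W)\le\int_{W/4}^W|\sigma_a|+g_{J-2}\int_0^\infty|\sigma_a|+O(1/W)\ll Z.
\]
Here we split the integral at $\ell=W/4$. In view of \eqref{eq:lower}, we conclude that
\begin{equation}\label{eq:pointwise}
\sigma_a(v)\ll Z/W\ll\eta\,\sigma_g(v)\qquad(W/2\le v\le W).
\end{equation}

\emph{Propagation.} Let $C$ be a large constant and $\Delta\coloneqq C\eta\sigma_g-|\sigma_a|$. We may assume that $C\eta\le1$, since otherwise the proposition is trivial. By \eqref{eq:pointwise}, $\Delta\ge0$ on $[W/2,W]$. By \eqref{eq:average} and \eqref{eq:lower},
\[
\int_b^{3W/4}\Delta\gg CZ\gg CW^{-1/4}\qquad(0\le b\le W/2).
\]
Consequently, for all $b\in[0,3W/4]$ and $v\ge W$,
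\begin{equation}\label{eq:positive}
\int_b^{3W/4}\Delta\ge0\qquad\text{and}\qquad\sum_{b\le v-\log p\le3W/4}\frac{\log p}p\,\Delta(v-\log p)\ge0.
\end{equation}
Indeed, for $b\ge W/2$ every term of the sum is nonnegative, while for $b<W/2$ the sum differs from the integral by $O(1/W)$, by \eqref{eq:pnt}.

Applying \eqref{eq:identity} to $a$ and to $g$, we have for $v\ge W$ that
\[
v\Delta(v)\ge\int_0^v\Delta(v')e^{v'-v}\,dv'+\sum_{\log p\le v}g(p)\frac{\log p}p\,\Delta(v-\log p).
\]
The factors $e^{v'-v}$ and $g(p)$ are nonnegative and nondecreasing functions of the argument of $\Delta$. By \eqref{eq:positive} and partial summation, the part of the right side where that argument is at most $3W/4$ is nonnegative. We discard it.

Suppose that $\Delta\ge0$ on $[W/2,v^*]$ for some $v^*\ge W$, and let $\kappa$ be the supremum of $\max\{-\Delta,0\}$ on $[v^*,v^*+1/2]$. Since $\log2>1/2$, all remaining terms of the sum are nonnegative for $v$ in this interval. Hence $W\kappa\le\kappa/2$, and so $\kappa=0$. By induction, $\Delta(v)\ge0$ for all $v\ge W/2$. Finally $\log x\ge W$, because $g_J>0$.
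\end{proof}

We now pass to general $f$. Write $f=h*f^\flat$. The function $h$ is multiplicative, with $h(p^k)=\sum_{i=0}^kf(p^{k-i})(-f(p))^i/i!$. Thus $h(p)=0$ and $|h(p^k)|\le e$, so $\sum_d|h(d)|d^{-\theta'}\ll1$ for each fixed $\theta'>1/2$.

Replacing $x$ by $x/d$, where $1\le d\le x$, changes each of $D$ and $M$ by at most $2\sum_{x/d<p\le x}1/p\le2\log\log3d+O(1)$. It therefore multiplies $\eta$ by $O((\log3d)^4)$. Proposition \ref{prop:core} now gives, for fixed $\theta>1/2$,
\begin{equation}\label{eq:convolved}
\sum_{d\le x}h(d)S_\varrho(x/d)\ll\eta\sum_{n\le x}g^\flat(n)\sum_{d\le x/n}|h(d)|(\log3d)^4\ll\eta\sum_{n\le x}g^\flat(n)\left(\frac xn\right)^\theta.
\end{equation}
When $\varrho=f$, the left side is $\sum_{n\le x}f(n)$. Since $g^\flat\le g$, this proves Theorem \ref{thm:weights}.

Turning to Theorem \ref{thm:main}, we may assume that $x$ is large. We first replace $f$ by $\varrho$. Put $a_\lambda\coloneqq\varrho+\lambda(f-\varrho)$ on the primes, and $E(Y)\coloneqq\sum_{p\le Y}(f(p)-\varrho(p))$. The derivative of $a_\lambda^\flat(n)$ in $\lambda$ is $\sum_{p\mid n}(f(p)-\varrho(p))a_\lambda^\flat(n/p)$. Hence for $1\le X\le x$,
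\[
S_f(X)-S_\varrho(X)=\int_0^1\sum_{m\le X}a_\lambda^\flat(m)E(X/m)\,d\lambda.
\]
Now $E(Y)=0$ for $Y\le y$, so \eqref{eq:hyp} gives $E(Y)\ll\delta\,\#\{p:y<p\le2Y\}$ for all $Y\le x$. Let $k(n)$ count the distinct primes $p>y$ dividing $n$, and put $r_\lambda\coloneqq r+\lambda(1-r)$. Then $|a_\lambda^\flat(m)|\le r_\lambda^{k(m)}$. Grouping terms according to $n=pm$, we obtain
\begin{align*}
S_f(X)-S_\varrho(X)&\ll\delta\sum_{\substack{n\le2X\\k(n)\ge1}}\int_0^1k(n)r_\lambda^{k(n)-1}\,d\lambda\\
&\le\delta\sum_{n\le2X}\min\left\{k(n),\frac1{1-r}\right\}\ll\delta X\min\left\{\log2u,\frac1{1-r}\right\}.
\end{align*}
We take $X=x/d$ and sum against $h(d)$. This shows that $\sum_{n\le x}f(n)$ equals the left side of \eqref{eq:convolved}, up to an error bounded by the last term of \eqref{eq:main}.

It remains to show that, for $\theta\coloneqq1/2+\epsilon/10$,
\begin{equation}\label{eq:majorant}
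\sum_{n\le x}g^\flat(n)\left(\frac xn\right)^\theta\ll\frac{rxG}{\log x}+\Psi(x,y)+x^{1/2+\epsilon},
\end{equation}
where now $G=Le^M\asymp u^r\log y$. Let $\sum'$ denote a sum over integers with no prime factor up to $y$. For $2\le X\le x$,
\[
\sideset{}{'}\sum_{k\le X}g^\flat(k)\log k\le\sideset{}{'}\sum_{k\le X}g^\flat(k)\sum_{p\le X/k}r\log p\ll ru^rX,
\]
and so $\sum'_{1<k\le X}g^\flat(k)\ll ru^rX/\log X$. For $m\le X/y$ we have $\log X/\log(X/m)\le1+\log m/\log y$. Splitting off the $y$-smooth part $m$ of $n$, we get
\[
\sum_{\substack{n\le X\\P^+(n)>y}}g^\flat(n)\ll\frac{ru^rX}{\log X}\sum_{P^+(m)\le y}\frac1m\left(1+\frac{\log m}{\log y}\right)\ll\frac{rXG}{\log X}.
\]
Since $\theta<1$, dyadic summation shows that the $n$ with $P^+(n)>y$ contribute $O(rxG/\log x)$ to \eqref{eq:majorant}.

For the $y$-smooth $n$ we use \cite[Th\'eor\`eme 2.4(i)]{BT05}. It states that $\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)$ for $d\ge1$ and $2\le y\le x$, where $\alpha$ solves $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log x$. For $y\ge y_0\coloneqq(\log x)^{2+\epsilon}$ we have $\alpha\ge1-1/(2+\epsilon)+o(1)>1/2+\epsilon/6$; see \cite[Chapter III.5]{Ten}. Dyadic summation then bounds the contribution by $O(\Psi(x,y))$. For $y<y_0$ the contribution is accordingly $\ll\Psi(x,y_0)=x^{1-1/(2+\epsilon)+o(1)}\ll x^{1/2+\epsilon}$. This proves \eqref{eq:majorant}, and with it Theorem \ref{thm:main}.

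\section{Extremal examples: Proof of Theorem \ref{thm:sharp}}
As in Montgomery's example \cite{Mon}, we first make $\int|\sigma_a|$ large, and then choose the values at the largest primes so that their contributions line up. The first step uses a phenomenon familiar from the theory of absolutely convergent Fourier series: an exponential can be bounded and still have a large Wiener norm.

Let $C_1\ge3$ be a large constant, to be chosen last, and put $x_1\coloneqq x^{1/C_1}$. Until the final paragraph, implied constants are independent of $C_1$, and we set $g(p)=0$ for $p>x_1$. This lowers $\sum_{p\le x}g(p)/p$ by at most $\log C_1+O(1)$. Lowering $M_0$ and $D_0$ by at most the same amount, we may still assume that $D_0\le M_0\le\sum_pg(p)/p$.

Choose $y_1\in[1,x_1]$ with $\sum_{p>y_1}g(p)/p=M_0+O(1)$. Put $L_1\coloneqq\exp(\sum_{p\le y_1}g(p)/p)$, and let $\Xi$ be the minimum in \eqref{eq:sharp}. We shall construct $a$ with $|a(p)|\le g(p)$, and with $a(p)=g(p)$ for $p\le y_1$, such that $F(s)=\exp(\sum_pa(p)p^{-s})$ satisfies
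\begin{itemize}
\item[(i)] $\sum_{p>y_1}|a(p)|/p\le D_0+O(1)$,
\item[(ii)] $\sup_t|F(1+it)/(1+it)|\asymp L_1$,
\item[(iii)] $\int_0^\infty|\sigma_a|\gg L_1\Xi$.
\end{itemize}
If $D_0$ is bounded, take $a(p)=0$ for $p>y_1$, so that $\int_0^\infty\sigma_a=F(1)=L_1$. From now on, $D_0$ exceeds a large absolute constant.

\emph{A general construction.} Let $\phi_1,\dots,\phi_\lambda\colon\R/\Z\to\U$ be step functions with at most $M_0$ jumps each, and let $m\ge1$ be a real number with
\begin{equation}\label{eq:budget}
\lambda m\le M_0/4,\qquad m\sum_l\|\phi_l\|_1\le D_0.
\end{equation}
Put $\omega\coloneqq M_0^3\log3y_1$ and $v_0\coloneqq M_0^3\omega$. We have $\int_{v_0}^\infty g_*(v)\,dv/v\ge M_0-O(\log M_0)$, so we can choose $v_0<v_1<\dots<v_\lambda$ with
\[
\int_{v_{l-1}}^{v_l}\frac{g_*(v)}v\,dv=m\qquad(1\le l\le\lambda).
\]
Note that $v_l\ge2v_{l-1}$. Define $a(p)\coloneqq g(p)\phi_l((\log p)/\omega)$ for $v_{l-1}<\log p\le v_l$, and $a(p)\coloneqq0$ for all other $p>y_1$.

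Let $0\le\tau\le1$ and $|t|\le e^{M_0}$. Let $n$ be an integer nearest to $t\omega/(2\pi)$, and put $t'\coloneqq t-2\pi n/\omega$. Writing $\widehat\phi_l(n)\coloneqq\int_0^1\phi_l(\xi)e(-n\xi)\,d\xi$, we claim that
\begin{equation}\label{eq:key}
\sum_{p>y_1}\frac{a(p)}{p^{1+\tau+it}}=\sum_{l=1}^\lambda\widehat\phi_l(n)\int_{v_{l-1}}^{v_l}\frac{g_*(v)}ve^{-(\tau+it')v}\,dv+O(1/M_0).
\end{equation}
Indeed, applying \eqref{eq:pnt} on unit intervals replaces the sum over primes by an integral. The error is $\ll e^{M_0}\sum_{k\ge0}e^{-c_0\sqrt{v_0+k}}\ll1/M_0$, since $v_0\ge M_0^6$. Next, expanding $\phi_l$ in a Fourier series shows that the integral of $\phi_l(v/\omega)e^{-itv}-\widehat\phi_l(n)e^{-it'v}$ over any bounded interval is
\[
\ll\omega\sum_{k\ne n}\frac{|\widehat\phi_l(k)|}{|k-n|}\ll\omega.
\]
As $g_*(v)e^{-\tau v}/v$ is nonincreasing, these differences contribute $\ll\omega\sum_l1/v_{l-1}\ll1/M_0$. This proves \eqref{eq:key}.

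Applying \eqref{eq:key} to the functions $|\phi_l|$, with $\tau=t=0$, gives (i). By (i), $F(1+it)/(1+it)\ll L_1$ for $|t|>e^{M_0}$. Thus (ii) will follow if the right side of \eqref{eq:key} has bounded real part when $\tau=0$.

For (iii), let $\mathcal K_N(\xi)\coloneqq\sum_{|n|\le N}w_ne(n\xi)$ be the Fej\'er kernel, where $w_n\coloneqq1-|n|/(N+1)$. Suppose that $N\le M_0$ and $0\le\tau\le1/\omega$. At $s=1+\tau+2\pi in/\omega$ with $|n|\le N$, the factor $1/s$ and the primes $p\le y_1$ contribute a factor $L_1(1+O(1/M_0))$ to $F(s)/s$. So \eqref{eq:laplace} and \eqref{eq:key} yield
\begin{multline}\label{eq:periodize}
\int_0^\infty\sigma_a(v)e^{-\tau v}\mathcal K_N(\xi-v/\omega)\,dv\\
=L_1\sum_{|n|\le N}w_ne(n\xi)\exp\Bigg(\sum_{l=1}^\lambda\widehat\phi_l(n)\int_{v_{l-1}}^{v_l}\frac{g_*(v)}ve^{-\tau v}\,dv+O(1/M_0)\Bigg),
\end{multline}
where the error terms do not depend on $\xi$.

\emph{The first choice.} Let $m_0$ be a large constant and $c_1>0$ a small one, both specified below. Put
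\[
\lambda\coloneqq\left\lfloor\frac{D_0}{4m_0}\right\rfloor,\qquad m\coloneqq\min\left\{\frac{M_0}{4\lambda},e^{c_1\lambda}\right\},\qquad N\coloneqq\lfloor m/2\rfloor.
\]
Since $D_0$ is large, $m\ge m_0$. Let $\chi$ be the indicator of $[-\frac1{2m},\frac1{2m}]$ in $\R/\Z$. Choose all $\vartheta_l,\zeta_l\in\R/\Z$ independently and uniformly at random, and set
\[
\phi_l(\xi)\coloneqq\tfrac i2\big(e(\vartheta_l)\chi(\xi+\zeta_l)+e(-\vartheta_l)\chi(\xi-\zeta_l)\big).
\]
Then \eqref{eq:budget} holds, and $\widehat\phi_l(n)=i\psi_l(n)/m$, where
\[
\psi_l(n)\coloneqq s_n\cos2\pi(\vartheta_l+n\zeta_l),\qquad s_n\coloneqq m\widehat\chi(n)\in[-1,1].
\]
For $|n|\le N$ we have $s_n\ge2/\pi$.

Since $\widehat\phi_l(n)$ is purely imaginary, the real part of the main term of \eqref{eq:key} at $\tau=0$ is
\[
\ll\sum_l\left|\int_{v_{l-1}}^{v_l}g_*(v)\frac{\sin t'v}v\,dv\right|\ll\sum_l\min\left\{1,|t'|v_l,\frac1{|t'|v_{l-1}}\right\}\ll1,
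\]
by the second mean value theorem. This gives (ii) for every outcome.

Put $\Theta_l\coloneqq\psi_1+\dots+\psi_l$. We have $\int_0^\infty|e^{-v/v_l}-\mathbf 1_{v\le v_l}|\,dv/v\ll1$, so for $\tau=1/v_l$ the exponential in \eqref{eq:periodize} is $e^{i\Theta_l(n)}+O(1/m)$. Subtract \eqref{eq:periodize} at $\tau=1/v_{l-1}$ from \eqref{eq:periodize} at $\tau=1/v_l$, and take $L^1$ norms in $\xi$, bounding the errors by Parseval's identity. The functions $e^{-v/v_l}-e^{-v/v_{l-1}}$ are nonnegative with sum at most $1$, and $\|\mathcal K_N\|_1=1$. Hence
\begin{equation}\label{eq:length}
\int_0^\infty|\sigma_a|\ge L_1\sum_{\lambda/2<l\le\lambda}\left(\|T_l\|_1-O(m^{-1/2})\right),
\end{equation}
where
\[
T_l(\xi)\coloneqq\sum_{|n|\le N}w_n\left(e^{i\psi_l(n)}-1\right)e^{i\Theta_{l-1}(n)}e(n\xi).
\]
We have $\E\,\psi_l(n)\psi_l(n')=\frac12s_n^2\mathbf 1_{n=n'}$, and so $\E\|T_l\|_2^2\gg m$. By independence,
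\[
\E\|T_l\|_4^4\le16\sum_{\substack{|n_1|,\dots,|n_4|\le N\\n_1+n_2=n_3+n_4}}\left|\E e^{iX}\right|^{l-1},\qquad X\coloneqq\psi_1(n_1)+\psi_1(n_2)-\psi_1(n_3)-\psi_1(n_4).
\]
There are $O(m^2)$ quadruples with $n_1\in\{n_3,n_4\}$. For each of the others, orthogonality gives $1\ll\E X^2\le3$. Since $X$ is symmetric and $|X|\le4$, it follows that $\E e^{iX}=\E\cos X\ge-1/2$ and $1-\E\cos X\gg1$. Thus $|\E e^{iX}|\le e^{-2c_1}$ for a suitable absolute $c_1>0$. For $l>\lambda/2$ we deduce that
\[
\E\|T_l\|_4^4\ll m^2+m^3e^{-c_1\lambda}\ll m^2.
\]
H\"older's inequality now gives
\[
\E\|T_l\|_1\ge\left(\E\|T_l\|_2^2\right)^{3/2}\left(\E\|T_l\|_4^4\right)^{-1/2}\gg m^{1/2}.
\]
If $m_0$ is large enough, then \eqref{eq:length} shows that some outcome has $\int_0^\infty|\sigma_a|\gg L_1\lambda m^{1/2}$. This is (iii), with $c=c_1/(8m_0)$.

\emph{The second choice.} Suppose now that $M_0$ is large in terms of $D_0$. To reach $c=1$ we use the sum-of-digits function, whose Fourier coefficients are small by the product formula exploited by Gelfond \cite{Gel}. Let $b\ge4D_0$ be an even integer and $d$ a large integer. For $\xi\in[0,1)$, let $\Phi(\xi)$ be $-1$ raised to the sum of the first $d$ digits of $\xi$ in base $b$. Put $\phi_1(\xi)\coloneqq\Phi(\xi)$ if these digits all lie in $\{0,1\}$ and the next digit is $0$, and put $\phi_1(\xi)\coloneqq0$ otherwise.

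Take $\lambda\coloneqq1$ and $m\coloneqq D_0/\|\phi_1\|_1$. Then
\[
m|\widehat\phi_1(n)|\le D_0\prod_{j=1}^d|\sin(\pi n/b^j)|.
\]
As $b$ is even, $\max_\xi|\sin(\pi\xi)\sin(\pi b\xi)|<1$. So we can fix $d$, in terms of $D_0$, such that $m|\widehat\phi_1(n)|\le1$ for all $n$. For large $M_0$ the general construction applies, and (ii) follows from \eqref{eq:key}.

The measure $\nu\coloneqq\sum_{k\ge0}(m\phi_1)^{*k}/k!$ on $\R/\Z$ has Fourier coefficients $\exp(m\widehat\phi_1(n))$. When fewer than $b$ points with $\phi_1\ne0$ are added, no carry affects the first $d$ digits. Hence $\phi_1^{*k}=\Phi\cdot|\phi_1|^{*k}$ for $k<b$, and the total variation of $\nu$ is at least
\[
e^{D_0}-2\sum_{k\ge b}\frac{D_0^k}{k!}\ge e^{D_0}\left(1-\frac{2D_0}b\right)\ge\frac{e^{D_0}}2.
\]
Fix $N$, in terms of $D_0$, with $\|\mathcal K_N*\nu\|_1\ge e^{D_0}/3$. For large $M_0$, \eqref{eq:periodize} with $\tau=0$ gives $\int_0^\infty|\sigma_a|\ge L_1e^{D_0}/4$. This is (iii) with $c=1$.

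\emph{The largest primes.} Apply \eqref{eq:L2} with $x_1$ in place of $x$. For $2^j>\log x_1$ we have $R_j\ll(2^{-j}\log x_1)^{1/4}$. So by (ii), the range $v>\frac13\log x$ contributes $O(C_1^{-1/4}L_1)$ to the integral in (iii). Fixing $C_1$ large, we obtain
\[
\int_0^{\frac13\log x}|\sigma_a|\gg L_1\Xi.
\]

Now restore the original weight $g$. For $x^{2/3}<p\le x$, choose $a'(p)$ of modulus $r$ so that $a'(p)S_a(x/p)=\pm r|S_a(x/p)|$, with one common sign. Put $a'(p)\coloneqq a(p)$ for all other $p$, and let $f\coloneqq(a')^\flat$. Then
\[
\sum_{n\le x}f(n)=S_a(x)\pm r\sum_{x^{2/3}<p\le x}|S_a(x/p)|.
\]
For one of the two signs, \eqref{eq:pnt} shows that the modulus of this is at least
\[
\frac{rx}{\log x}\sum_{x^{2/3}<p\le x}\frac{\log p}p\left|\sigma_a\Big(\log\frac xp\Big)\right|\gg\frac{rx}{\log x}L_1\Xi.
\]
Finally $\sum_{x_1<p\le x}1/p\ll1$, so (i) and (ii) give $L\asymp L_1$, $M=M_0+O(1)$ and $D\le D_0+O(1)$. This completes the proof.

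\section{Weyl sums of the Alladi--Erd\H{o}s function:\\ Proof of Theorem \ref{thm:weyl}}
We may assume that $x$ is large. Put $\beta\coloneqq\alpha-b/q$ and $y\coloneqq\exp((\log x)^{\epsilon/2})$. We apply Theorem \ref{thm:main} to $f(n)=e(\alpha A(n))$, with
\[
\varrho(p)\coloneqq\frac{\mu(q)}{\varphi(q)}e(\beta p)\quad(p>y),\qquad r\coloneqq\frac{\mu(q)^2}{\varphi(q)}.
\]
We first claim that
\begin{equation}\label{eq:approx}
\sum_{p\le Y}e(\alpha p)-\frac{\mu(q)}{\varphi(q)}\sum_{p\le Y}e(\beta p)\ll\frac Y{(\log x)^{K+6}}\qquad(y\le Y\le x).
\end{equation}
This gives \eqref{eq:hyp} with $\delta\ll(\log x)^{-K-5}$. If $|\beta|Y\le Q$, the claim follows from the Siegel--Walfisz theorem and partial summation.

If $|\beta|Y>Q$, we show that each of the two sums obeys the bound. By Dirichlet's theorem there is a reduced fraction $b'/q'$ with $q'\le2/(q|\beta|)$ and $|\alpha-b'/q'|\le q|\beta|/(2q')\le1/q'^2$. This fraction differs from $b/q$, so $1\le qq'|\beta|+q^2|\beta|/2$. Hence $Q/2\le q'\le2Y/Q$. Vinogradov's estimate \cite[Chapter 25]{Dav} now gives
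\[
\sum_{p\le Y}e(\alpha p)\ll\left(\frac Y{\sqrt{q'}}+Y^{4/5}+\sqrt{Yq'}\right)(\log Y)^4\ll\frac Y{(\log x)^{K+6}}.
\]
The same argument applies to $\beta$, with $0/1$ in place of $b/q$. This proves \eqref{eq:approx}.

It remains to bound $L$. The values $|t|>\log x$ contribute $O(1)$ to the supremum, so let $|t|\le\log x$. Put $z\coloneqq\min\{x,1/|\beta|\}$, and consider $\Re\sum_{p\le x}\varrho(p)p^{-1-it}$. The primes in $[2,y]\cup(z,yz]$ contribute at most $\log\log y+O(1)$. The primes $p>yz$ contribute $O(1)$, by partial summation and the bound just proved for $\sum_{p\le Y}e(\beta p)$.

If $z>y$, then for $y<p\le z$ we may replace $e(\beta p)$ by $1$ at a total cost of $O(1)$. By \eqref{eq:pnt},
\[
\sum_{y<p\le z}\frac{\cos(t\log p)}p=\int_{\log y}^{\log z}\frac{\cos tv}v\,dv+O(1),
\]
which lies between $-O(1)$ and $\log\log x+O(1)$. Therefore
\[
L\ll(\log x)^{\max\{\mu(q),0\}/\varphi(q)+\epsilon/2}.
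\]
Since $D\le M\ll\log\log x$ and $\Psi(x,y)\ll xe^{-u/2}\ll x/(\log x)^K$, the theorem follows from \eqref{eq:main}.

\begin{thebibliography}{99}
\bibitem{BT05} R. de la Bret\`eche and G. Tenenbaum, \emph{Propri\'et\'es statistiques des entiers friables}, Ramanujan J. \textbf{9} (2005), 139--202.
\bibitem{BT21} R. de la Bret\`eche and G. Tenenbaum, \emph{Remarks on the Selberg--Delange method}, arXiv:2010.12929.
\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, third ed., Springer, 2000.
\bibitem{EK} P. D. T. A. Elliott and J. Kish, \emph{Harmonic analysis on the positive rationals II: Multiplicative functions and Maass forms}, arXiv:1405.7132.
\bibitem{Gel} A. O. Gelfond, \emph{Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees}, Acta Arith. \textbf{13} (1968), 259--265.
\bibitem{Gol} D. Goldfeld, \emph{On an additive prime divisor function of Alladi and Erd\H{o}s}, arXiv:1605.09044.
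\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.
\bibitem{GK} A. Granville and D. Koukoulopoulos, \emph{Beyond the LSD method for the partial sums of multiplicative functions}, arXiv:1710.01389.
\bibitem{GS} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.
\bibitem{Hal} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.
\bibitem{Hil} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.
\bibitem{Man} A. P. Mangerel, \emph{A strengthening of theorems of Hal\'asz and Wirsing}, arXiv:1604.00295.
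\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.
\bibitem{Mon} H. L. Montgomery, \emph{A note on mean values of multiplicative functions}, Report No. 17, Institut Mittag-Leffler, 1978.
\bibitem{PSR} P. Pollack and A. Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.
\bibitem{SR23} A. Singha Roy, \emph{Mean values of multiplicative functions and applications to the distribution of the sum of divisors}, arXiv:2311.04324.
\bibitem{SR25} A. Singha Roy, \emph{The Landau--Selberg--Delange method for products of Dirichlet $L$-functions, and applications, I}, arXiv:2511.15928.
\bibitem{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third ed., Amer. Math. Soc., 2015.
\bibitem{Ten17} G. Tenenbaum, \emph{Moyennes effectives de fonctions multiplicatives complexes}, Ramanujan J. \textbf{44} (2017), 641--701.
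\bibitem{Wir} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 411--467.
\end{thebibliography}
\end{document}
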